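\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ModR}{\mathrm{Mod}\text{-}R}
\newcommand{\modR}{\mathrm{mod}\text{-}R}
\newcommand{\Div}{\text{-}\mathrm{Div}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\VAss}{VAss}
\DeclareMathOperator{\SubLim}{SubLim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
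\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{One-tilting classes over commutative rings via linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hrbek's classification of 1-tilting classes over a commutative ring. A presentation of a tilting module is an infinite system of linear equations. We show by elimination that the system can be solved as soon as its finite subsystems can, and the maximal minors of these subsystems then generate the required Gabriel topology. The finite type theorem of Bazzoni and Herbera is not assumed: the elimination argument proves it, over any ring, in about a page.
\end{abstract}

\maketitle

\section{Introduction}

The 1-tilting classes are known over Pr\"ufer domains by \cite{B}, over commutative noetherian rings by \cite{APST}, and over all commutative rings by Hrbek's theorem \cite[Theorem 3.16]{H}. This theorem identifies them with the classes of modules divisible by a faithful finitely generated Gabriel topology, and matches them with four further kinds of objects. It has since been reproved as a special case of the classifications of silting classes (\cite{AH}) and of $n$-tilting classes (\cite{HS}).

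These three proofs share a plan. They start from the fact that a tilting class is of finite type, or definable. In dimension one this is the theorem of Bazzoni and Herbera (\cite{BH}), which combines a set-theoretic reduction to countably presented modules (\cite{BET}) with an analysis of Mittag-Leffler inverse systems. They then pass to the dual class, show that it is closed under injective envelopes, and transfer the information back.

We replace both stages by linear algebra. If $T$ is 1-tilting, then a module lies in $T^\perp$ exactly when a certain row-finite system $Ax=b$ can be solved in it for every $b$. Solving one such system in a direct sum shows that each unknown needs to respond to only finitely many entries of $b$. After a suitable ordering of the equations, the system can therefore be solved one equation at a time, using only its finite subsystems (Proposition~\ref{P:finite}). A finite subsystem is always solvable in $M$ if and only if $M$ is divisible by its ideal of maximal minors (Lemma~\ref{L:minors}). So the Gabriel topology is read off from $A$. The proof needs no singular compactness, Mittag-Leffler conditions, Hill Lemma or injective envelopes. Apart from basic homological algebra, we quote only Eklof's lemma and Gabriel's description of hereditary torsion pairs.

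The closest precedent for Proposition~\ref{P:finite} is \cite[Theorem 2.3]{AH}, where the same finite subsystems are shown to suffice if the class is already known to be definable. Removing that hypothesis is the main point here. Extracting finite supports from a map into a direct sum is a familiar device in this area (see \cite{BET}, \cite{BH}, \cite{SS}), and our ordering comes from Kaplansky's closing-off argument (\cite{K}). I have not found their combination into an elimination procedure in the literature. The other lemmas are classical or adapted from earlier work, and are credited where they appear.

Section 2 collects definitions and elementary facts. Section 3 treats infinite systems, finite systems and the construction of tilting modules, in this order, and ends with the classification.

\section{Preliminaries}

\subsection{Notation and filtrations}
Throughout, $R$ is a commutative ring, $\ModR$ is its module category, and $\modR$ is the subcategory of finitely presented modules. For a class (or a single module) $\mathcal S$, the classes $\mathcal S^\perp$, ${}^\perp\mathcal S$ and $\mathcal S^\intercal$ consist of the modules $M$ on which, respectively, $\Ext^1_R(S,M)$, $\Ext^1_R(M,S)$ and $\Tor_1^R(S,M)$ vanish for all $S\in\mathcal S$. We write $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$ and regard $M$ as a submodule of $M^{++}$.

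A module is \emph{$\mathcal S$-filtered} if it is the union of a continuous well-ordered chain of submodules which starts at $0$ and has consecutive factors isomorphic to members of $\mathcal S$. It is \emph{finitely} $\mathcal S$-filtered if the chain can be taken finite. Eklof's lemma (\cite[Lemma 6.2]{GT}) says that $\mathcal S^\perp\subseteq N^\perp$ for every $\mathcal S$-filtered module $N$. Applied to cosyzygies, it shows that $\pd N\le 1$ if all members of $\mathcal S$ have projective dimension at most $1$.

\subsection{Gabriel topologies and torsion pairs}
A \emph{Gabriel topology} is a filter $\G$ of ideals such that $(I:t)\in\G$ for all $I\in\G$ and $t\in R$, and such that an ideal $J$ belongs to $\G$ whenever there is $I\in\G$ with $(J:t)\in\G$ for all $t\in I$. It is \emph{finitely generated} if it has a basis of finitely generated ideals, and \emph{faithful} if its members have zero annihilator. Put
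\begin{align*}
\G\Div&=\{M\mid M=IM\text{ for all }I\in\G\},\\
\F_\G&=\{M\mid \Hom_R(R/I,M)=0\text{ for all }I\in\G\},\\
\mathcal E_\G&=\{M\mid \Ann(m)\in\G\text{ for all }m\in M\}.
\end{align*}
A torsion pair $(\mathcal E,\F)$ is \emph{hereditary} if $\mathcal E$ is closed under submodules, \emph{faithful} if $R\in\F$, and \emph{of finite type} if $\F$ is closed under direct limits. By Gabriel's theorem (\cite[Theorem VI.5.1]{St}), $\G\mapsto(\mathcal E_\G,\F_\G)$ is a bijection from Gabriel topologies onto hereditary torsion pairs. The next facts are standard (cf.\ \cite{St}, \cite[\S2]{H}).

\begin{lem}\label{L:gabriel}\leavevmode
\begin{enumerate}
\item[(i)] A filter with a basis of finitely generated ideals is a Gabriel topology if and only if it is closed under products.
\item[(ii)] A Gabriel topology $\G$ is finitely generated if and only if $\F_\G$ is closed under direct limits.
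\end{enumerate}
\end{lem}
\begin{proof}
(i) A Gabriel topology is closed under products because $J\subseteq(IJ:t)$ for $t\in I$. The converse follows from $I\subseteq (I:t)$ and $(t_1,\dots,t_n)\prod_k(J:t_k)\subseteq J$.

(ii) If $I$ is finitely generated, then $\Hom_R(R/I,-)$ commutes with direct limits. This gives one implication. For the other, let $J\in\G$. For each finitely generated $I\subseteq J$, let $\bar I/I$ be the torsion part of $R/I$. The module $\varinjlim R/\bar I=R/\bigcup\bar I$ lies in $\F_\G$ and is a quotient of $R/J$, so it is zero. Hence $1\in\bar I$ for some $I$, that is, $I\in\G$.
\end{proof}

\subsection{Prime ideals}
A subset of $\Spec R$ is \emph{Thomason} if it is a union of sets $V(I)=\{\p\mid I\subseteq\p\}$ with $I$ finitely generated. For a class $\mathcal C$, let $\Ass\mathcal C$ be the set of primes $\p$ such that $R/\p$ embeds in a member of $\mathcal C$. Following \cite{H}, let $\SubLim(R)$ be the closure of $\{R\}$ under isomorphisms, submodules and direct limits, and let $\VAss R$ be the set of primes $\p$ with $R/\p\in\SubLim(R)$. Both Zorn arguments below occur in \cite{H}.

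\begin{lem}\label{L:primes}\leavevmode
\begin{enumerate}
\item[(i)] If $\G$ is a finitely generated Gabriel topology, then every ideal $J\notin\G$ is contained in a prime $\p\notin\G$.
\item[(ii)] A finitely generated ideal $I$ is faithful if and only if $V(I)\cap\VAss R=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) As $\G$ is finitely generated, Zorn's lemma gives an ideal $\p\supseteq J$ maximal outside $\G$. If $a,b\notin\p$, then $(\p+Ra)(\p+Rb)$ belongs to $\G$, so it is not contained in $\p$. Thus $ab\notin\p$.

(ii) If $I$ is faithful, then $\Hom_R(R/I,-)$ vanishes on $R$, hence on $\SubLim(R)$. It does not vanish on $R/\p$ for $\p\in V(I)$. Conversely, let $Ir=0$ with $r\ne0$. The set of proper ideals $J\supseteq I$ with $R/J\in\SubLim(R)$ contains $\Ann(r)$ and is closed under unions of chains. Let $\p$ be a maximal member. For $a\notin\p$ the module $R/(\p:a)$ embeds in $R/\p$, so $(\p:a)=\p$. Hence $\p$ is prime, and $\p\in V(I)\cap\VAss R$.
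\end{proof}

\subsection{Tilting and cotilting classes}
A module $T$ is \emph{1-tilting} if $\pd T\le1$, $\Ext^1_R(T,T^{(X)})=0$ for all sets $X$, and there is an exact sequence
\begin{equation}\label{E:tilt}
0\to R\to T_0\to T_1\to0
\end{equation}
in which $T_0,T_1$ are summands of direct sums of copies of $T$. Then $T^\perp$ is called a \emph{1-tilting class}. It equals the class $\Gen T$ of quotients of direct sums of copies of $T$. Indeed, $\Gen T\subseteq T^\perp$ because $\Ext^1_R(T,-)$ is right exact, and if $M\in T^\perp$, then every map $R\to M$ extends to $T_0$. In particular, $T^\perp$ is closed under direct sums.

Dually, $C$ is \emph{1-cotilting} if $\id C\le1$, $\Ext^1_R(C^X,C)=0$ for all sets $X$, and there is an exact sequence $0\to C_1\to C_0\to Q\to0$ in which $Q$ is an injective cogenerator and $C_0,C_1$ are summands of products of copies of $C$. The \emph{1-cotilting class} ${}^\perp C$ is \emph{of cofinite type} if it equals $\mathcal S^\intercal$ for a set $\mathcal S\subseteq\modR$ of modules of projective dimension at most $1$. For any such set, $\mathcal S^\perp$ is closed under direct sums and quotients, since each $\Ext^1_R(S,-)$ commutes with direct sums and is right exact.

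A subcategory of $\modR$ is \emph{resolving} if it contains the finitely generated projectives and is closed under extensions, direct summands and syzygies. We identify it with a set of representatives when convenient.

\section{Tilting classes and linear equations}

\subsection{Infinite systems}\label{S:infinite}
Let $A=(a_{kj})_{k\in\Lambda,\,j\in\Gamma}$ be a matrix over $R$ with finitely many non-zero entries in each row. It defines a map $\sigma_A\colon R^{(\Lambda)}\to R^{(\Gamma)}$ sending the $k$-th basis vector to the $k$-th row. For a module $M$, the map $\Hom_R(\sigma_A,M)$ is
$$A_M\colon M^\Gamma\to M^\Lambda,\qquad (Ax)_k=\sum_j a_{kj}x_j.$$
We say that $M$ \emph{solves} $A$ if $A_M$ is surjective. For finite $E\subseteq\Lambda$, let $A_E$ be the finite matrix obtained by keeping the rows in $E$ and deleting the zero columns. We record four immediate facts.
\begin{enumerate}
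\item[(F1)] $\sigma_A\otimes M$ is injective if and only if $\sigma_{A_E}\otimes M$ is injective for all finite $E$.
\item[(F2)] $M^+$ solves $A$ if and only if $\sigma_A\otimes M$ is injective, since $A_{M^+}=(\sigma_A\otimes M)^+$.
\item[(F3)] For a finite matrix $B$, the module $M$ solves $B$ if and only if $\sigma_B\otimes M^+$ is injective, since $\sigma_B\otimes M^+=(B_M)^+$.
\item[(F4)] A finite system $Bx=b$ with the entries of $b$ in $M$ has a solution in $M$ if it has one in $M^{++}$, since $\Coker B_M$ embeds in $(\Coker B_M)^{++}=\Coker B_{M^{++}}$.
\end{enumerate}

The order in which we shall treat the equations is given by the following lemma. It is a simple instance of the colouring number estimates of infinite graph theory (cf.\ \cite{EH}).

\begin{lem}\label{L:order}
Suppose a finite set $H(k)\subseteq\Lambda$ is given for each $k\in\Lambda$. Then $\Lambda$ has a well-ordering such that $\{k<i\mid i\in H(k)\}$ is finite for every $i\in\Lambda$.
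\end{lem}
\begin{proof}
Enumerate $\Lambda$ by ordinals, and let $C_\alpha$ be the smallest subset which contains the $\alpha$-th element and is closed under $H$. It is countable. Order each block $C_\alpha\setminus\bigcup_{\beta<\alpha}C_\beta$ in type at most $\omega$, and concatenate the blocks. If $i\in H(k)$, then $i$ lies in the block of $k$ or in an earlier one. If also $k<i$, then $k$ must be one of the finitely many predecessors of $i$ in its own block.
\end{proof}

\begin{prop}\label{P:finite}
Assume that the class of modules solving $A$ is closed under direct sums. Then a module $M$ solves $A$ if and only if it solves $A_E$ for every finite $E\subseteq\Lambda$.
\end{prop}
\begin{proof}
Necessity is clear. Let $M$ solve every $A_E$. By (F3), (F1) and (F2), the module $M^{++}$ solves $A$. Hence so does the product $L=(M^{++})^M$, and by assumption so does $L^{(\Lambda)}$.

\emph{Step 1: finite supports.} Let $u=(m)_{m\in M}\in L$, and let $u_k\in L^{(\Lambda)}$ be $u$ placed in the $k$-th summand. Choose elements $z_j\in L^{(\Lambda)}$, $j\in\Gamma$, with $(Az)_k=u_k$ for all $k$. Let $F_j\subseteq\Lambda$ be the support of $z_j$, a finite set. For $i\in\Lambda$, call a family $(x_j)_{j\in\Gamma}$ \emph{$i$-admissible} if $x_j=0$ whenever $i\notin F_j$.

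Fix $i\in\Lambda$ and $m\in M$. Projecting $z$ to the $i$-th summand and then to the $m$-th factor gives an $i$-admissible solution in $M^{++}$ of the equations
\begin{equation}\label{E:delta}
(Ax)_i=m,\qquad (Ax)_k=0\quad(k\ne i).
\end{equation}
Apply (F4) after deleting the unknowns $x_j$ with $i\notin F_j$. It shows that any finitely many of the equations \eqref{E:delta} have an $i$-admissible solution in $M$.

\emph{Step 2: ordering the equations.} Let $H(k)$ be the union of the sets $F_j$ with $a_{kj}\ne0$. It is finite, and for every $i$-admissible $x$ we have
\begin{equation}\label{E:auto}
(Ax)_k=0\quad\text{unless }i\in H(k).
\end{equation}
Well-order $\Lambda$ by Lemma~\ref{L:order}. Then \eqref{E:auto} takes care of all but finitely many of the equations \eqref{E:delta} with $k\le i$, and Step 1 takes care of the rest. So for all $i\in\Lambda$ and $m\in M$ there is an $i$-admissible $x\in M^\Gamma$ with $(Ax)_i=m$ and $(Ax)_k=0$ for all $k<i$.

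\emph{Step 3: elimination.} Let $b\in M^\Lambda$. By recursion on $i$, choose $i$-admissible $x^i\in M^\Gamma$ such that
$$(Ax^i)_k=0\quad(k<i),\qquad (Ax^i)_i=b_i-\sum_{h<i}(Ax^h)_i.$$
The last sum is finite by \eqref{E:auto}. The sum $x=\sum_ix^i$ is defined coordinatewise, as $x^i_j\neq0$ only for $i\in F_j$. Each row of $A$ has finitely many non-zero entries, so
$$(Ax)_k=\sum_{i}(Ax^i)_k=\sum_{i\le k}(Ax^i)_k=b_k\qquad\text{for all }k\in\Lambda.\qedhere$$
\end{proof}

\subsection{Finite systems}
Commutativity enters through the following form of McCoy's theorem (\cite{M}). By convention, the minors of size $0$ generate $R$, and an empty set of minors generates $0$.

\begin{lem}\label{L:minors}
Let $B$ be an $m\times n$ matrix, $I$ the ideal generated by its $m\times m$ minors, and $M$ a module. Then:
\begin{enumerate}
\item[(i)] $M$ solves $B$ if and only if $M=IM$;
\item[(ii)] $\sigma_B\otimes M$ is injective if and only if $\Hom_R(R/I,M)=0$.
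\end{enumerate}
\end{lem}
\begin{proof}
(i) The adjugate formula gives $dM^m\subseteq BM^n$ for every $m\times m$ minor $d$. Hence $M$ solves $B$ if $M=IM$.

Conversely, let $M$ solve $B$, and let $I_r$ be the ideal of $r\times r$ minors. It suffices to show that $I_{r-1}M\subseteq I_rM$ for $1\le r\le m$. Take $y\in M$ and a minor $d$ of size $r-1$, and choose a row $k$ not used by $d$. Border the submatrix of $d$ by the row $k$ and by the corresponding entries of a variable column $v\in R^m$. The resulting determinant is $cv$ for a row vector $c$ with $c_k=\pm d$, and each entry of $cB$ is zero or, up to sign, an $r\times r$ minor. Choose $x\in M^n$ such that $Bx$ has entry $y$ in place $k$ and zeros elsewhere. Then $\pm dy=c(Bx)=(cB)x\in I_rM$.

(ii) Let $a$ be a row of generators of $I$. By (i), $M^+$ solves $B$ if and only if it solves $a$. By (F2), $\sigma_B\otimes M$ is injective if and only if $\sigma_a\otimes M$ is. The kernel of the latter map consists of the elements of $M$ killed by $I$.
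\end{proof}

\begin{prop}\label{P:key}
Let $W$ be a module such that $\pd W\le1$ and $W^\perp$ is closed under direct sums. Then there is a faithful finitely generated Gabriel topology $\G$ with $W^\perp=\G\Div$ and $W^\intercal=\F_\G$.
\end{prop}
\begin{proof}
Take a resolution $0\to P\to F\to W\to0$ with $F$ free and $P$ projective. By Eilenberg's trick, adding a large free module to $P$ and $F$ makes both free. So $W=\Coker\sigma_A$ with $\sigma_A$ injective. Then $W^\perp$ consists of the modules solving $A$, and $W^\intercal$ consists of the modules $M$ with $\sigma_A\otimes M$ injective.

Let $I_E$ be the ideal of $|E|\times|E|$ minors of $A_E$. Proposition~\ref{P:finite}, (F1) and Lemma~\ref{L:minors} give
$$W^\perp=\bigcap_E\{M\mid M=I_EM\},\qquad W^\intercal=\bigcap_E\{M\mid\Hom_R(R/I_E,M)=0\}.$$
Both conditions on an ideal pass to products and to larger ideals. Hence $W^\perp=\G\Div$ and $W^\intercal=\F_\G$, where $\G$ consists of the ideals containing a finite product of ideals $I_E$. This is a finitely generated Gabriel topology by Lemma~\ref{L:gabriel}(i). It is faithful because $R\in W^\intercal$.
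\end{proof}

In the other direction, let $a$ be a finite row generating a faithful ideal $I$. The Auslander--Bridger transpose of $R/I$ is $\Tr(R/I)=\Coker\sigma_a$. As $\sigma_a$ is injective, this finitely presented module has projective dimension at most $1$. It is $\Ext^1$-orthogonal to $M$ exactly when $M=IM$, and $\Tor_1$-orthogonal to $M$ exactly when $I$ kills no non-zero element of $M$. Other choices of the transpose differ by finitely generated projective summands, and so have the same properties. For a faithful finitely generated Gabriel topology $\G$ we thus obtain
\begin{equation}\label{E:tr}
\U_\G^\perp=\G\Div,\qquad\U_\G^\intercal=\F_\G,
\end{equation}
where $\U_\G=\{\Tr(R/I)\mid I\in\G\text{ finitely generated}\}$.

\subsection{Tilting modules and resolving subcategories}
The next result is known (see \cite{ATT}, \cite{GT}). We use the construction of Eklof and Trlifaj (\cite{ET}), and note a finiteness property of it which takes the place of the Hill Lemma.

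\begin{lem}\label{L:construct}
Let $\U\subseteq\modR$ be a set of modules of projective dimension at most $1$. Then:
\begin{enumerate}
\item[(i)] $\U^\perp$ is a 1-tilting class;
\item[(ii)] ${}^\perp(\U^\perp)\cap\modR$ consists of the direct summands of finitely $(\U\cup\{R\})$-filtered modules. It is the smallest resolving subcategory containing $\U$, and its members have projective dimension at most $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write each $U\in\U$ as $Q_U/P_U$ with $P_U\subseteq Q_U$ finitely generated projective. Given a module $K$, put $D_0=K$. Let $D_{n+1}$ be the pushout of $\bigoplus P_U\subseteq\bigoplus Q_U$ along the evaluation map $\bigoplus P_U\to D_n$, where the sums run over all pairs $(U,f)$ with $f\colon P_U\to D_n$. Then $D_n\subseteq D_{n+1}$, with quotient $\bigoplus U$. Put $D=\bigcup_nD_n$. The module $D/K$ is $\U$-filtered. Every map $P_U\to D$ lands in some $D_n$ and hence extends to $Q_U$, so $D\in\U^\perp$.

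We claim that each finite subset of $D_n$ lies in a module $D'$ with $K\subseteq D'\subseteq D_n$ and $D'/K$ finitely $\U$-filtered. This is clear for $n=0$. A finite subset of $D_{n+1}$ involves finitely many elements of $D_n$ and finitely many pairs $(U,f)$. By induction, choose $D'\subseteq D_n$ containing these elements and the images of these maps $f$. Adding the images of the corresponding modules $Q_U$ extends $D'$ by the direct sum of the corresponding modules $U$. This proves the claim.

(i) Take $K=R$ and $T=D\oplus D/R$. By Eklof's lemma, $\pd T\le1$ and $\U^\perp\subseteq T^\perp$. Also $\Gen T=\Gen D\subseteq\U^\perp$. Hence $T$ is 1-tilting, with $0\to R\to D\to D/R\to0$ as the sequence \eqref{E:tilt}, and $T^\perp=\Gen T=\U^\perp$.

(ii) Let $S=R^n/K$ belong to ${}^\perp(\U^\perp)$, and construct $D$ from $K$. As $\Ext^1_R(S,D)=0$, the inclusion $K\subseteq D$ extends to a map $g\colon R^n\to D$. Its image lies in some $D'$ as in the claim. The pushout $N$ of $R^n\leftarrow K\to D'$ fits into exact sequences
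$$0\to D'\to N\to S\to0,\qquad 0\to R^n\to N\to D'/K\to0.$$
The first is split by $g$, and the second shows that $N$ is finitely $(\U\cup\{R\})$-filtered.

Conversely, a summand of a finitely $(\U\cup\{R\})$-filtered module is finitely presented, has projective dimension at most $1$, and lies in ${}^\perp(\U^\perp)$. It also lies in every resolving subcategory containing $\U$. Finally, ${}^\perp(\U^\perp)\cap\modR$ is resolving: it contains the finitely generated projectives, it is closed under extensions and summands, and the syzygies of its members are projective.
\end{proof}

\subsection{The classification}

\begin{thm}[{\cite[Theorem 3.16]{H}}]\label{T:main}
For any commutative ring $R$, the following collections are in one-to-one correspondence:
\begin{enumerate}
\item 1-tilting classes $\T$;
\item 1-cotilting classes $\mathcal C$ of cofinite type;
\item faithful finitely generated Gabriel topologies $\G$;
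\item Thomason subsets $X$ of $\Spec R$ disjoint from $\VAss R$;
\item faithful hereditary torsion pairs $(\mathcal E,\F)$ of finite type;
\item resolving subcategories $\mathcal S$ of $\modR$ whose members have projective dimension at most $1$.
\end{enumerate}
Corresponding objects are related by these formulas.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Direction & Assignment\\
\hline
$(1)\to(2)$ & $\T\mapsto({}^\perp\T\cap\modR)^\intercal$\\
$(1)\to(3)$ & $\Psi\colon\T\mapsto\{I\mid M=IM\text{ for all }M\in\T\}$\\
$(3)\to(1)$ & $\Phi\colon\G\mapsto\G\Div=(\bigoplus_{I\in\G\text{ f.g.}}\Tr(R/I))^\perp$\\
$(3)\to(4)$ & $\Xi\colon\G\mapsto\G\cap\Spec R$\\
$(4)\to(3)$ & $\Theta\colon X\mapsto\{J\mid V(I)\subseteq X\text{ for some f.g. }I\subseteq J\}$\\
$(5)\to(2)$ & $(\mathcal E,\F)\mapsto\F$\\
$(2)\to(4)$ & $\mathcal C\mapsto\Spec R\setminus\Ass\mathcal C$\\
$(3)\to(2)$ & $\G\mapsto\F_\G=\{M\mid\Ann(m)\notin\G\text{ for all }0\ne m\in M\}$\\
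$(3)\to(6)$ & $\G\mapsto\{$summands of finitely $(\U_\G\cup\{R\})$-filtered modules$\}$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Below, $\G$ denotes a topology as in (3) unless stated otherwise.

$(1)\leftrightarrow(3)$: By \eqref{E:tr} and Lemma~\ref{L:construct}(i), the two descriptions of $\Phi(\G)$ agree and give a 1-tilting class. Proposition~\ref{P:key}, applied to a 1-tilting module, shows that $\Phi$ is surjective. It remains to see that $\Psi\Phi(\G)=\G$. The inclusion $\supseteq$ is clear. If $J\notin\G$, choose a prime $\p\supseteq J$ outside $\G$ by Lemma~\ref{L:primes}(i). No member of $\G$ is contained in $\p$, so the fraction field of $R/\p$ belongs to $\G\Div$. This field is killed by $J$, whence $J\notin\Psi\Phi(\G)$.

$(3)\leftrightarrow(4)$: For any finitely generated Gabriel topology $\G$, the set $\Xi(\G)$ is the union of the $V(I)$ with $I\in\G$ finitely generated, so it is Thomason. For a Thomason set $X$, the filter $\Theta(X)$ is a finitely generated Gabriel topology by Lemma~\ref{L:gabriel}(i), because $V(II')=V(I)\cup V(I')$. The equality $\Xi\Theta(X)=X$ restates that $X$ is Thomason, and $\Theta\Xi(\G)=\G$ follows from Lemma~\ref{L:primes}(i). By Lemma~\ref{L:primes}(ii), $\G$ is faithful exactly when $\Xi(\G)$ avoids $\VAss R$.

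$(3)\leftrightarrow(5)$: By Lemma~\ref{L:gabriel}(ii), Gabriel's bijection matches finitely generated topologies with pairs of finite type. A topology $\G$ is faithful exactly when $R\in\F_\G$.

$(1)\leftrightarrow(6)$: By Lemma~\ref{L:construct}, $\mathcal S\mapsto\mathcal S^\perp$ maps (6) to (1), and $\mathcal S={}^\perp(\mathcal S^\perp)\cap\modR$. Any class $\T$ in (1) has the form $\G\Div=\U_\G^\perp$. By Lemma~\ref{L:construct}(ii), ${}^\perp\T\cap\modR$ then belongs to (6) and is given by the formula $(3)\to(6)$. It contains $\U_\G$, so its right orthogonal class is $\T$.

$(3)\leftrightarrow(2)$: The map $\G\mapsto\F_\G$ is injective by Gabriel's theorem. Every class $\mathcal S^\intercal$ in (2) has the form $\F_\G$, by Proposition~\ref{P:key} applied to $W=\bigoplus_{S\in\mathcal S}S$. As $\F_\G=\U_\G^\intercal$, we only need to show that $\F_\G$ is 1-cotilting.

Let $T$ be 1-tilting with $T^\perp=\G\Div$. Proposition~\ref{P:key} and the injectivity of $\Phi$ give $T^\intercal=\F_\G$. Put $C=T^+$. The isomorphisms $\Ext^r_R(-,C)\cong\Tor_r^R(-,T)^+$ show that $\id C\le1$ and ${}^\perp C=\F_\G$. A character killed by $I\in\G$ vanishes on $IT=T$, so $C$ and all its powers lie in $\F_\G$. Dualizing \eqref{E:tilt} gives the required sequence $0\to T_1^+\to T_0^+\to R^+\to0$. Hence $C$ is 1-cotilting.

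It remains to check three formulas. The formula $(5)\to(2)$ is now immediate. For $(1)\to(2)$, the formula $(3)\to(6)$ gives $({}^\perp\T\cap\modR)^\intercal=\U_\G^\intercal=\F_\G$ when $\T=\G\Div$. For $(2)\to(4)$, a prime $\p$ lies in $\Ass\F_\G$ if and only if $R/\p\in\F_\G$, that is, if and only if $\p\notin\G$.
\end{proof}

\begin{rem}
Subsection~\ref{S:infinite} does not use commutativity: over an arbitrary ring, take right modules and write the coefficients on the right of the unknowns. For a 1-tilting module $T=\Coker\sigma_A$ with $\sigma_A$ injective, Proposition~\ref{P:finite} then says that $T^\perp=\bigcap_E(\Coker\sigma_{A_E})^\perp$. The modules $\Coker\sigma_{A_E}$ are finitely presented and have projective dimension at most $1$, so this is the finite type theorem of \cite{BH}.
\end{rem}

\begin{thebibliography}{APST}

\bibitem[AH]{AH} L. Angeleri H\"ugel and M. Hrbek, \emph{Silting modules over commutative rings}, Int. Math. Res. Not. IMRN (2017), 4131--4151; arXiv:1602.04321.

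\bibitem[APST]{APST} L. Angeleri H\"ugel, D. Posp\'{\i}\v{s}il, J. \v{S}\v{t}ov\'{\i}\v{c}ek and J. Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3487--3517.

\bibitem[ATT]{ATT} L. Angeleri H\"ugel, A. Tonolo and J. Trlifaj, \emph{Tilting preenvelopes and cotilting precovers}, Algebr. Represent. Theory \textbf{4} (2001), 155--170.

\bibitem[B]{B} S. Bazzoni, \emph{Cotilting and tilting modules over Pr\"ufer domains}, Forum Math. \textbf{19} (2007), 1005--1027.

\bibitem[BET]{BET} S. Bazzoni, P. C. Eklof and J. Trlifaj, \emph{Tilting cotorsion pairs}, Bull. London Math. Soc. \textbf{37} (2005), 683--696.

\bibitem[BH]{BH} S. Bazzoni and D. Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory \textbf{11} (2008), 43--61.

\bibitem[EH]{EH} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

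\bibitem[ET]{ET} P. C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem[GT]{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem[H]{H} M. Hrbek, \emph{One-tilting classes and modules over commutative rings}, J. Algebra \textbf{462} (2016), 1--22; arXiv:1507.02811.

\bibitem[HS]{HS} M. Hrbek and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting classes over commutative rings}, Forum Math. \textbf{32} (2020), 235--267; arXiv:1701.05534.

\bibitem[K]{K} I. Kaplansky, \emph{Projective modules}, Ann. of Math. \textbf{68} (1958), 372--377.

\bibitem[M]{M} N. H. McCoy, \emph{Rings and Ideals}, Carus Mathematical Monographs 8, Mathematical Association of America, 1948.

\bibitem[SS]{SS} J. \v{S}aroch and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. \textbf{26} (2020); arXiv:1804.09080.

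\bibitem[St]{St} B. Stenstr\"om, \emph{Rings of Quotients}, Grundlehren der mathematischen Wissenschaften 217, Springer, 1975.

\end{thebibliography}

\end{document}
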